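\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hfill $\square$}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Gb}{\boldsymbol{\Gamma}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{{\sc Pure Point Spectra by Averaging Increments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee, Moody and Solomyak that, for colored Delone sets with finite local complexity and uniform cluster frequencies, the diffraction is pure point exactly when the dynamical spectrum is. The hard direction is obtained by averaging one elementary inequality against Fej\'er kernels.
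\end{abstract}

\section{Introduction}

Long-range order in a point set can be tested in two ways. One may ask that its diffraction be pure point, or that the dynamical system it generates have pure point spectrum. Lee, Moody and Solomyak \cite[Theorem 3.2]{LMS} proved that the two tests agree for colored Delone sets with finite local complexity and uniform cluster frequencies. The purpose of this paper is to give a simpler proof of their theorem.

The translates of such a set $\Lb\subset\R^d$ have a compact closure $X$, which carries an invariant probability measure $\mu$. Translation gives unitary operators $U_t$ on $L^2(X,\mu)$, and each $g\in L^2(X,\mu)$ has a spectral measure $\sigma_g$. The {\em dynamical spectrum} is pure point if all the $\sigma_g$ are.

The {\em diffraction spectrum} sees only a few of these measures. By an argument of Dworkin \cite{Dwo} (see also \cite{Hof}), it records the spectral measures of the {\em linear observables}, which sum a test function over the points of the set. So pure point dynamical spectrum forces pure point diffraction. The substance of the theorem is the converse, where one must pass from linear observables to arbitrary functions.

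Two ways of doing this are in the literature. The first uses multiplication. It goes back to Queff\'elec \cite{Que} for symbolic systems, and is carried out in \cite{LMS} with cylinder sets. Baake and Lenz \cite[\S 2]{BL} reduced it to the shortest proof we know of. They pass to eigenfunction expansions by the spectral theorem, truncate the eigenfunctions, prove that the bounded functions with pure point spectral measure form an algebra, and apply the Stone--Weierstrass theorem. The second way uses almost periods; see Solomyak \cite{Sol}, Gou\'er\'e \cite{Gou}, Lenz and Strungaru \cite{LS}, Lenz \cite{Lenz}, and Lenz, Spindeler and Strungaru \cite{LSS}. It rests on the theorem that a finite measure is pure point if and only if its Fourier transform is Bohr almost periodic.

Our proof of the converse (in Theorem~\ref{thm-main}) has two short steps. Given $g$ and $\e>0$, a finite subcover yields linear observables $f_1,\dots,f_N$ such that
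\begin{equation}\label{eq-incr}
\|U_tg-g\|^2\le \e+\sum_{k=1}^N\|U_tf_k-f_k\|^2\qquad\text{for all } t\in\R^d .
\end{equation}
Averaging this in $t$, against Fej\'er kernels with frequencies in a countable group $S\subset\R^d$, turns it term by term into
\begin{equation}\label{eq-mass}
2\sigma_g(\R^d\setminus S)\le \e+2\sum_{k=1}^N\sigma_{f_k}(\R^d\setminus S).
\end{equation}
If the diffraction is pure point and $S$ contains the Bragg peaks, then the last sum is zero, and we are done.

Thus eigenfunctions, the spectral theorem, the product lemma, the Stone--Weierstrass theorem and the theory of almost periodic functions all drop out. What replaces them is the fact that a nontrivial character has mean zero. The proof also needs no ergodic theorem. With no further work, it shows that the group generated by the Bragg peaks carries the whole spectrum, a fact treated separately in \cite{BL}.

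The closest earlier argument is that of Lenz \cite[\S\S 2--3]{Lenz}, who compares increments of functions, in $\e$--$\delta$ form, in order to transfer almost periods. Inequality (\ref{eq-incr}) is an additive form of that comparison, and the use of point separation and compactness comes from \cite{BL,Lenz}. The kernels are the classical Bochner--Fej\'er kernels \cite{Bes}, written with F\o lner sets \cite{Fol}. That bounds on a Fourier--Stieltjes transform pass to the discrete part of the measure is also an old idea \cite{Ebe,GW}. What we believe to be new is the observation that the comparison, once additive, can simply be averaged, and that this alone proves the theorem.

The last section treats sets without uniform frequencies. Apart from Bochner's theorem and basic measure theory, everything needed for Theorem~\ref{thm-main} is proved below, including the standard Lemmas~\ref{lem-comp} and~\ref{lem-dw}.

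\section{Multisets, hulls, and cluster frequencies}

A {\em Delone multiset} is a tuple $\Lb=(\Lambda_i)_{i\le m}$ of Delone (that is, uniformly discrete and relatively dense) subsets of $\R^d$ whose union $\supp\Lb$ is again Delone. The index $i$ is the color, and the $\Lambda_i$ may overlap. A {\em cluster} is a tuple $\Pb=(P_i)_{i\le m}$ of finite sets $P_i\subset\Lambda_i$. Translations, inclusions and intersections are taken color by color. We write $B_R(x)$ for a closed ball, and $B_R=B_R(0)$.

\begin{defi}
$\Lb$ has {\em finite local complexity (FLC)} if, for each $R>0$, the patterns $(-x+\Lb)\cap B_R$ with $x\in\supp\Lb$ are finite in number.
\end{defi}

We assume FLC throughout. It implies that the difference set
\[
D=\supp\Lb-\supp\Lb
\]
has only finitely many points in each ball.

The {\em hull} $X$ is the closure of the orbit $\{-h+\Lb: h\in\R^d\}$ in the usual metric topology on Delone multisets \cite[\S 2]{LMS}. In this topology $\Gb^n\to\Gb$ means that there are $x_n\to0$ such that, on any fixed ball, $-x_n+\Gb^n$ agrees with $\Gb$ for all large $n$. Translation is a continuous action of $\R^d$ on $X$. On any ball, a member of $X$ agrees with some translate of $\Lb$. Hence all members of $X$ have the Delone constants of $\Lb$, and their differences lie in $D$.

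\begin{lemma}[\cite{RW,Sch}]\label{lem-comp}
The hull $X$ is compact.
\end{lemma}

\noindent{\em Proof.}
Given $\Gb^n\in X$, choose a bounded sequence of points $x_n\in\supp\Gb^n$. For each $k\in\mathbb N$, the patterns $(-x_n+\Gb^n)\cap B_k$ take finitely many values. Along a diagonal subsequence, each of them is eventually constant and $x_n$ converges to some $x$. The limiting patterns fit together into a Delone multiset $\Gb$, and the subsequence converges to $x+\Gb$. \qed

\medskip

Let $A^{+r}$ denote the set of points at distance at most $r$ from $A$. We fix a {\em van Hove sequence} $\{F_n\}$, that is, bounded measurable sets of positive volume with
\begin{equation}\label{eq-hove}
\Vol\bigl((\partial F_n)^{+r}\bigr)/\Vol(F_n)\to0\qquad\text{for every } r>0 .
\end{equation}
For a nonempty cluster $\Pb$, put $L_{\Pb}(A)=\sharp\{x\in\R^d: x+\Pb\subset A\cap\Lb\}$.

\begin{defi}
$\Lb$ has {\em uniform cluster frequencies (UCF)} if, for each nonempty cluster $\Pb$, the ratio $L_{\Pb}(h+F_n)/\Vol(F_n)$ converges, uniformly in $h\in\R^d$, to a limit independent of $h$.
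\end{defi}

From now on, $\mu$ is {\em any} translation-invariant Borel probability measure on $X$. Under UCF there is exactly one such measure, and it is the one meant in \cite{LMS}. We shall not use its uniqueness.

\section{Pure point spectra and increments}

\subsection{The two spectra}

Given weights $a_1,\dots,a_m\in\C$ and $\Gb\in X$, let
\[
\nu_{\Gb}=\sum_{i\le m}a_i\delta_{\Gamma_i},\qquad\text{where}\quad
\delta_{\Gamma_i}=\sum_{y\in\Gamma_i}\delta_y ,
\]
and let
\[
\gamma_n(\Gb)=\frac{1}{\Vol(F_n)}\;(\nu_{\Gb}|_{F_n})*\widetilde{(\nu_{\Gb}|_{F_n})} .
\]
The tilde denotes reflection with complex conjugation, so that $\widetilde\om(x)=\overline{\om(-x)}$ for functions. The {\em autocorrelation} of $\nu_{\Gb}$ is the vague limit of $\gamma_n(\Gb)$, if it exists.

For $z\in\Lambda_i-\Lambda_j$, let $\Pb_{ijz}$ be a cluster formed by points $y\in\Lambda_i$ and $y'\in\Lambda_j$ with $y-y'=z$. Counting pairs gives
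\[
\gamma_n(-h+\Lb)=\sum_{i,j\le m}a_i\overline{a_j}\sum_{z\in\Lambda_i-\Lambda_j}
\frac{L_{\Pb_{ijz}}(h+F_n)}{\Vol(F_n)}\,\delta_z .
\]
Only finitely many $z$ lie in any ball. So under UCF the autocorrelation $\gamma$ of $\nu_{\Lb}$ exists, and for each $t\in\R^d$ and each $\varphi\in C_c(\R^d)$ (continuous, with compact support),
\begin{equation}\label{eq-unif}
\bigl(\varphi*\gamma_n(-h+\Lb)\bigr)(t)\to(\varphi*\gamma)(t)\qquad\text{uniformly in } h .
\end{equation}

An autocorrelation $\gamma$ is a positive definite measure. By Bochner's theorem for measures \cite[\S 4]{BF}, its Fourier transform $\widehat\gamma$ is a positive Radon measure, characterized by
\begin{equation}\label{eq-diff}
(\om*\widetilde\om*\gamma)(t)=\int e^{2\pi i t\cdot\xi}\,|\widehat\om(\xi)|^2\,d\widehat\gamma(\xi),
\qquad \om\in C_c(\R^d),\ t\in\R^d,
\end{equation}
where $|\widehat\om|^2\widehat\gamma$ is a finite measure. We call $\widehat\gamma$ the {\em diffraction measure}, and its atoms the {\em Bragg peaks}. The diffraction is {\em pure point} if $\widehat\gamma$ is carried by a countable set.

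On the dynamical side, put $U_tg(\Gb)=g(-t+\Gb)$ for $g\in L^2(X,\mu)$, and write $\|\cdot\|$ for the norm of this space. The function $t\mapsto(U_tg,g)$ is continuous and positive definite. By Bochner's theorem there is a unique finite positive measure $\sigma_g$, the {\em spectral measure} of $g$, such that $(U_tg,g)=\int e^{2\pi i t\cdot\xi}\,d\sigma_g(\xi)$. In particular,
\begin{equation}\label{eq-cos}
\|U_tg-g\|^2=2\int(1-\cos 2\pi t\cdot\xi)\,d\sigma_g(\xi).
\end{equation}
As in \cite{LMS}, the {\em dynamical spectrum is pure point} if $\sigma_g$ is pure point for every $g\in L^2(X,\mu)$.

\subsection{The equivalence theorem}

\begin{theorem}[Lee--Moody--Solomyak]\label{thm-main}
For a Delone multiset $\Lb$ with FLC and UCF, the following statements are equivalent:
\begin{itemize}
\item[{\rm (i)}] the dynamical spectrum of $(X,\mu,\R^d)$ is pure point;
\item[{\rm (ii)}] $\sum_{i\le m}a_i\delta_{\Lambda_i}$ has pure point diffraction for all $a_1,\dots,a_m\in\C$;
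\item[{\rm (iii)}] each of $\delta_{\Lambda_1},\dots,\delta_{\Lambda_m}$ has pure point diffraction.
\end{itemize}
When they hold, every $\sigma_g$ is carried by the group generated by the Bragg peaks of $\delta_{\Lambda_1},\dots,\delta_{\Lambda_m}$.
\end{theorem}

We need three lemmas. The first is Dworkin's identity, on which the earlier proofs also rely. The other two are the steps described in the Introduction. For $\om\in C_c(\R^d)$, define the linear observables
\[
f_{i,\om}(\Gb)=\sum_{y\in\Gamma_i}\om(-y),\qquad f_\om=\sum_{i\le m}a_if_{i,\om}.
\]
They are continuous on $X$. Indeed, if $\Gb^n\to\Gb$ with shifts $x_n\to0$, then $f_{i,\om}(\Gb^n)=\sum_{y\in\Gamma_i}\om(-y-x_n)$ for large $n$. The $f_{i,\om}$ also separate the points of $X$, since test functions determine the measures $\delta_{\Gamma_i}$.

\begin{lemma}[\cite{Dwo,Hof}]\label{lem-dw}
Under UCF, $\sigma_{f_\om}=|\widehat\om|^2\,\widehat\gamma$, where $\gamma$ is the autocorrelation of $\nu_{\Lb}$.
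\end{lemma}

\noindent{\em Proof.}
Fix $t$, and take $r\ge|t|$ with $\supp\om\subset B_r$. For $\Gb\in X$, put $\rho=\om*\nu_{\Gb}$ and $\rho_n=\om*(\nu_{\Gb}|_{F_n})$. Then $\rho(x)=f_\om(-x+\Gb)$. Consider
\[
I_n(\Gb)=\frac1{\Vol(F_n)}\int_{F_n}\rho(x+t)\overline{\rho(x)}\,dx .
\]
This is the average of the continuous function $(U_tf_\om)\overline{f_\om}$ over the translates $-x+\Gb$, $x\in F_n$. So $I_n$ is continuous on $X$, and invariance of $\mu$ gives $\int I_n\,d\mu=(U_tf_\om,f_\om)$.

If $x\notin(\partial F_n)^{+2r}$, then $B_{2r}(x)$ lies entirely inside or entirely outside $F_n$, so
\[
1_{F_n}(x)\,\rho(x+t)\overline{\rho(x)}=\rho_n(x+t)\overline{\rho_n(x)} .
\]
By uniform discreteness, $|\rho|$ and $|\rho_n|$ are bounded independently of $n$ and $\Gb$. The right-hand side has integral $(\rho_n*\widetilde{\rho_n})(t)$ over $\R^d$. Hence (\ref{eq-hove}) gives
\begin{equation}\label{eq-bdry}
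I_n(\Gb)=\bigl(\om*\widetilde\om*\gamma_n(\Gb)\bigr)(t)+o(1)\qquad\text{uniformly in }\Gb\in X .
\end{equation}
By (\ref{eq-unif}), $I_n$ tends to the constant $(\om*\widetilde\om*\gamma)(t)$ uniformly on the orbit of $\Lb$, and therefore uniformly on its closure $X$. Integrating against $\mu$, we get $(U_tf_\om,f_\om)=(\om*\widetilde\om*\gamma)(t)$. Now compare with (\ref{eq-diff}). \qed

\begin{lemma}\label{lem-incr}
For each $g\in L^2(X,\mu)$ and $\e>0$ there are finitely many functions $f_1,\dots,f_N$, each of the form $f_{i,\om}$, for which {\rm (\ref{eq-incr})} holds.
\end{lemma}

\noindent{\em Proof.}
Choose $u\in C(X)$ with $\|g-u\|^2\le\e/16$. The pairs $(\Gb,\Gb')$ with $|u(\Gb)-u(\Gb')|^2\ge\e/4$ form a compact set. Each such pair is separated by some $f=f_{i,\om}$. After multiplying $\om$ by a large constant, we have
\[
|f(\Gb)-f(\Gb')|^2>2|u(\Gb)-u(\Gb')|^2
\]
at that pair, and hence in a neighborhood of it. A finite subcover gives $f_1,\dots,f_N$ such that, on all of $X\times X$,
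\[
2|u(\Gb)-u(\Gb')|^2\le\frac\e2+\sum_{k=1}^N|f_k(\Gb)-f_k(\Gb')|^2 .
\]
Put $\Gb'=-t+\Gb$ and integrate against $\mu$. Since
\[
\|U_tg-g\|^2\le2\|U_tu-u\|^2+8\|g-u\|^2\le 2\|U_tu-u\|^2+\frac\e2,
\]
we obtain (\ref{eq-incr}). \qed

\medskip

For a function $\psi$ of $t\in\R^d$, let $M(\psi)=\lim_{R\to\infty}(2R)^{-d}\int_{[-R,R]^d}\psi(t)\,dt$ be its mean, when this exists. The mean of $e^{2\pi i t\cdot\xi}$ is $1$ if $\xi=0$, and is $0$ otherwise.

\begin{lemma}\label{lem-avg}
Let $S$ be a countable subgroup of $\R^d$. There are trigonometric polynomials $K_n\ge0$ with $M(K_n)=1$ such that, for every $g\in L^2(X,\mu)$,
\[
\lim_{n\to\infty}M\bigl(K_n(t)\,\|U_tg-g\|^2\bigr)=2\sigma_g(\R^d\setminus S).
\]
\end{lemma}

\noindent{\em Proof.}
Choose nonempty finite sets $A_n\subset S$ such that
\[
c_n(\xi):=\frac{\sharp\bigl(A_n\cap(\xi+A_n)\bigr)}{\sharp A_n}\to1\qquad\text{for each }\xi\in S .
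\]
To do so, enumerate $S$. Its first $n$ elements generate a group isomorphic to some $\Z^q$, and a large enough cube $A_n$ in this group makes $c_n\ge1-1/n$ at those elements. Note that $c_n$ is even, that $0\le c_n\le c_n(0)=1$, and that $c_n=0$ off $S$. Put
\[
K_n(t)=\frac1{\sharp A_n}\Bigl|\sum_{\alpha\in A_n}e^{2\pi i t\cdot\alpha}\Bigr|^2
=\sum_{\eta\in S}c_n(\eta)\,e^{2\pi i t\cdot\eta}.
\]
Then $M\bigl(K_n(t)\cos2\pi t\cdot\xi\bigr)=c_n(\xi)$ for all $\xi\in\R^d$, and in particular $M(K_n)=1$. By (\ref{eq-cos}), Fubini's theorem and bounded convergence,
\[
M\bigl(K_n(t)\,\|U_tg-g\|^2\bigr)=2\int(1-c_n)\,d\sigma_g .
\]
As $n\to\infty$, the integrand converges boundedly to the indicator of $\R^d\setminus S$. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{thm-main}.}
(i) $\Rightarrow$ (ii). By Lemma~\ref{lem-dw}, the continuous part of $\widehat\gamma$ gives no mass to the set $\{\widehat\om\ne0\}$, for any $\om\in C_c(\R^d)$. Fix $\om$ with $\widehat\om(0)\ne0$. The functions $\om(kx)$, $k\in\mathbb N$, have transforms $k^{-d}\widehat\om(\xi/k)$, and the sets where these are nonzero cover $\R^d$. So the continuous part vanishes.

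\smallskip

(ii) $\Rightarrow$ (iii). Take one weight equal to $1$ and the others equal to $0$.

\smallskip

(iii) $\Rightarrow$ (i). Let $S$ be the countable group generated by the Bragg peaks of $\delta_{\Lambda_1},\dots,\delta_{\Lambda_m}$. By (iii) and Lemma~\ref{lem-dw}, every $f_{i,\om}$ has its spectral measure carried by $S$. Given $g\in L^2(X,\mu)$ and $\e>0$, take the inequality (\ref{eq-incr}) provided by Lemma~\ref{lem-incr}. Multiply it by $K_n(t)\ge0$, take means, and let $n\to\infty$. By Lemma~\ref{lem-avg},
\[
2\sigma_g(\R^d\setminus S)\le\e+2\sum_{k=1}^N\sigma_{f_k}(\R^d\setminus S)=\e .
\]
Since $\e$ is arbitrary, $\sigma_g$ is carried by $S$. This proves (i) and the final assertion. \qed

\section{Concluding remarks: what if the frequencies are not uniform?}

UCF entered only in Lemma~\ref{lem-dw} and in the existence of $\gamma$, and only through clusters of at most two points. It can be replaced by a condition on a single member of the hull. Call $\Gb\in X$ {\em generic} for $\mu$ if
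\[
\frac1{\Vol(F_n)}\int_{F_n}u(-x+\Gb)\,dx\to\int u\,d\mu\qquad\text{for every } u\in C(X).
\]

\begin{theorem}\label{thm-gen}
Let $\Lb$ have FLC, let $\mu$ be an invariant probability measure on $X$, and let $\Gb$ be generic for $\mu$. Then $\nu_{\Gb}$ has an autocorrelation for every choice of weights. Moreover, the conclusions of Theorem~\ref{thm-main} hold with $\Gamma_i$ in place of $\Lambda_i$.
\end{theorem}

\noindent{\em Proof.}
The proof of (\ref{eq-bdry}) did not use UCF, and genericity gives $I_n(\Gb)\to(U_tf_\om,f_\om)$. Hence, for all $\om$ and $t$,
\begin{equation}\label{eq-gen}
\bigl(\om*\widetilde\om*\gamma_n(\Gb)\bigr)(t)\to(U_tf_\om,f_\om).
\end{equation}
All the measures $\gamma_n(\Gb)$ are carried by the locally finite set $D$. For $t\in D$ and a nonzero $\om$ with small enough support, the left-hand side of (\ref{eq-gen}) equals $\gamma_n(\Gb)(\{t\})\int|\om|^2$. So the mass at each point of $D$ converges, and $\gamma_n(\Gb)$ has a vague limit $\gamma$. Now (\ref{eq-gen}) and (\ref{eq-diff}) give $\sigma_{f_\om}=|\widehat\om|^2\widehat\gamma$. With this identity in place of Lemma~\ref{lem-dw}, the proof of Theorem~\ref{thm-main} applies unchanged. \qed

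\medskip

Suppose that $\mu$ is ergodic and that the pointwise ergodic theorem holds along $\{F_n\}$. By Tempelman's theorem \cite{Tem}, it does so if the $F_n$ are compact and increasing and $\Vol(F_n-F_n)/\Vol(F_n)$ is bounded. Since $C(X)$ is separable, almost every $\Gb$ is then generic. So (i) is equivalent to the validity of (ii), or of (iii), for $\mu$-almost every $\Gb$. This is the second equivalence theorem of Lee, Moody and Solomyak \cite[Theorem 4.1]{LMS}.

Finally, (\ref{eq-mass}) holds for every countable group $S$, whatever the spectral type. Let $S$ contain all atoms of $\sigma_g,\sigma_{f_1},\dots,\sigma_{f_N}$. Then (\ref{eq-mass}) bounds the mass of the continuous part of $\sigma_g$ by $\e/2$ plus finitely many integrals of the form $\int|\widehat\om|^2$ against the continuous parts of the diffraction measures of the colors. Van Enter and Mi\k{e}kisz \cite{EM} showed that point spectrum can be invisible in diffraction. The inequality (\ref{eq-mass}) is a quantitative form of the statement that continuous spectrum cannot be wholly invisible.

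\end{document}
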